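\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On the spectral gap conjecture of Croot and Schoen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime, let $S\subseteq\F_p$, and list the Fourier coefficients of $S$ by size,
$$
|\lambda_1|\ \geq\ |\lambda_2|\ \geq\ \cdots\ \geq\ |\lambda_p|.
$$
Croot and Schoen showed that a large gap between $|\lambda_k|$ and $|\lambda_{k+1}|$, with $k<(\log p)/\log 4$, forces $S+S$ to be nearly all of $\F_p$. They also proved a companion theorem for $t$-fold sums, and conjectured that both results extend to all $k<p^{1/2}$.

We disprove the first half of this conjecture. For every prescribed polynomial strength of the gap, there are sets of positive density having such a gap at an index $k\leq p^\eps$, whose sumset misses a positive proportion of $\F_p$. The conjectured bound already fails for
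$$
k\ \leq\ \exp\big((\log p)^{1/2+o(1)}\big).
$$

The second half, which concerns functions $f:\F_p\to[0,1]$ of mean $\theta$, turns out to be false for three summands. However, we prove it under the original gap hypothesis, and in the larger range $k\leq p^{1-\eta}$, once the number of summands is at least a constant times $\eta^{-1}\log\log(10/\theta)$, provided that $\theta$ and $|\lambda_k|$ are not extremely small.

Both directions come from asking in how many directions a point of a small subset of $\F_p$ can be made extreme. This takes the place of the unique differences of Straus \cite{straus}.
\end{abstract}

\section{Introduction}

Let $f:\F_p\to[0,1]$ be a function with non-empty support $S$, and write
$$
\theta\ :=\ \EE(f)\ =\ p^{-1}\sum_n f(n),\qquad \hat f(a)\ :=\ \sum_n f(n)e^{2\pi i an/p}.
$$
Enumerate $\F_p$ as $a_1,\dots,a_p$ in such a way that the numbers $\lambda_i:=\hat f(a_i)$ are non-increasing in modulus. We identify a set with its indicator function. The support of the $t$-fold convolution of $f$ is the $t$-fold sumset, denoted $tS$. The distance from $x$ to the nearest integer is $\|x\|$.

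Croot and Schoen \cite{cs} proved two theorems about functions with a spectral gap,
$$
\lambda_k\ \neq\ 0,\qquad |\lambda_{k+1}|\ \leq\ \gamma|\lambda_k|.
$$
The first says that if $k<(\log p)/\log 4$, then
\begin{equation}\label{cs1}
|S+S|\ \geq\ p\,(1-2\theta p^2\gamma^2|\lambda_k|^{-2}).
\end{equation}
The second says that $tS=\F_p$ if $t\geq3$, $k<(\log p)^{t-1}(5t\log\log p)^{-2t+2}$ and
\begin{equation}\label{cs2}
\gamma\ <\ t^{-1}\theta^{-t+2}(|\lambda_k|/p)^{t-1}.
\end{equation}
Their proofs use the unique differences lemma of Straus \cite{straus} and a refinement of a lemma of \L uczak and Schoen \cite{luczak}. They conjectured that bounds of the same general quality as (\ref{cs1}), and a version of the second theorem, hold for all $k<p^{1/2}$. We know of no published progress on either question.

Our first theorem answers the first question in the negative.

\begin{theorem}\label{thm1}
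Let $C\geq1$ and $\eps>0$. There is $c>0$ such that for every sufficiently large prime $p$ there are a set $S\subseteq\F_p$ and an index $k\leq p^\eps$ with
\begin{equation}\label{gap}
\lambda_k\ \neq\ 0,\qquad |\lambda_{k+1}|\ \leq\ \gamma|\lambda_k|,\ \ \mbox{where}\ \ \gamma\ =\ p^{-c}(|\lambda_k|/p)^C,
\end{equation}
and yet
$$
|S|\ \geq\ cp,\qquad |S+S|\ \leq\ (1-c)p.
$$
There is also a set $S$ satisfying (\ref{gap}) for some
$$
k\ \leq\ \exp\big(c^{-1}\sqrt{\log p}\,\log\log p\big),
$$
such that $S$ and the complement of $S+S$ each have at least $p\exp(-\sqrt{\log p})$ elements.
\end{theorem}

\noindent{\bf Remark.} With $C=1$, the bound (\ref{cs1}) would allow only $2p^{1-2c}$ residues outside $S+S$, so both examples violate it. Changing the exponents does not help. Taking $C\geq b/a$ refutes every bound for the missing proportion of the shape $p^{o(1)}\gamma^a(|\lambda_k|/p)^{-b}$ with fixed $a,b>0$. The constant $c$ does depend on $C$ and $\eps$, so we do not exclude weaker bounds with an extra error term depending on $(\log k)/\log p$.
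\bigskip

For repeated sums the answer is positive once there are a few more summands. No strengthening of (\ref{cs2}) is needed, and the range of $k$ goes well past $p^{1/2}$.

\begin{theorem}\label{thm2}
There is an absolute constant $C_1$ with the following property. Let $0<\eta<1$, let $p$ be sufficiently large in terms of $\eta$, and let $f:\F_p\to[0,1]$ have mean $\theta\geq\exp(-(\log p)^{1/6})$. Suppose that
$$
k\ \leq\ p^{1-\eta},\qquad t\ \geq\ C_1\eta^{-1}\log\log(10/\theta),\qquad |\lambda_k|\ \geq\ p^{-\log p},
$$
and that $|\lambda_{k+1}|\leq\gamma|\lambda_k|$ with $\gamma$ satisfying (\ref{cs2}). Then the $t$-fold convolution of $f$ vanishes nowhere on $\F_p$.
\end{theorem}

\noindent{\bf Remark.} In the absence of a gap one may need about $1/\theta$ summands, as an interval shows. The range of $k$ in \cite{cs} stays below $\exp(\sqrt{\log p})$ for large $p$, whatever the value of $t$.
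\bigskip

Some lower bound on $t$ in terms of $\eta$ is unavoidable.

\begin{theorem}\label{thm3}
Let $t\geq2$, $C\geq1$ and $\eps>0$. There is $c>0$ such that for every sufficiently large prime $p$ there is a function $f:\F_p\to[0,1]$, with $\theta\geq c$, which satisfies (\ref{gap}) and $|\lambda_k|\geq p^{-4}$ for some $k$, and for which
$$
k\ \leq\ p^{1-2/t+\eps}\quad\mbox{and}\quad |tS|\ \leq\ (1-c)p.
$$
One can instead arrange that $k\leq p^{1-1/t+\eps}$ and $|tS|\leq\eps p$.
\end{theorem}

\noindent{\bf Remark.} For $C=t-1$ and large $p$, (\ref{gap}) implies (\ref{cs2}). So the second theorem of \cite{cs} fails for $t=3$ and $k\leq p^{1/3+\eps}$, and Theorem \ref{thm2} cannot hold for any $t<2/\eta$.
\bigskip

The idea of the examples is as follows. A bump function has Fourier coefficients that decay gradually, and this tail destroys any gap. We construct a small set of frequencies in which every element lies deep inside an arithmetic progression in one of $N$ directions (Lemma \ref{carry}). The tail of a bump in one direction can then be hidden under the large coefficients of a bump in another. Such sets are relatives of Straus's sets without unique differences \cite{straus}, of the balanced sets used by Nedev \cite{nedev} and Bedert \cite{bedert}, and of the arithmetic sets of Nagy, Pach and Tomon \cite{npt}. Here the progressions must be long and the directions few.

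Theorem \ref{thm2} rests on a converse statement (Lemma \ref{extreme}): given $N$ directions, $O(\eta^{-1}\log 2N)$ points of a set of size at most $p^{1-\eta}$ are enough to be extreme in all their short combinations. We combine this with Sanders's Bogolyubov--Ruzsa lemma \cite{sanders} and with the device, taken from \cite{cs}, of multiplying each factor of a convolution by a character.

We have not determined where (\ref{cs1}) first breaks down, between $\log p$ and $\exp((\log p)^{1/2+o(1)})$. For repeated sums we expect Theorem \ref{thm3} to be sharp:
\bigskip

\noindent{\bf Conjecture.} For fixed $t\geq3$ and $\eps>0$, and large $p$, a gap satisfying (\ref{cs2}) at an index $k\leq p^{1-2/t-\eps}$ implies $tS=\F_p$, with no condition on the density.

\section{Some lemmas}

We begin with two trigonometric polynomials. The second is a product of the kind studied by Atkinson \cite{atkinson}, and its estimate by a Vandermonde determinant is classical.

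\begin{lemma}\label{polys}
Let $0<\rho\leq1/4$, and let $H,j\geq1$ and $q\geq2$ be integers. There are trigonometric polynomials $\phi,w:\R/\Z\to[0,1]$ with these properties.
\begin{enumerate}
\item[(a)] $\phi$ has degree at most $H$ and constant term $\rho$, and $\phi(x)\leq(2H+1)e^{-2\rho^2H}$ when $\|x\|\geq\rho$.
\item[(b)] $w$ has degree $j(q^3-q)/6$, its two extreme coefficients have modulus $q^{-qj}$, and $w(x)\leq e^{-jq^2/2}$ when $\|x-1/2\|\leq1/(20q)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of the lemma.} Let $\phi$ be the convolution of the indicator of $[-\rho/2,\rho/2]$ with the probability density proportional to $\cos^{2H}(\pi x)$. The integral of $\cos^{2H}(\pi x)$ is $4^{-H}\binom{2H}{H}\geq1/(2H+1)$, and $\cos^{2H}(\pi x)\leq e^{-\pi^2H\|x\|^2}$. This gives (a).

For (b), put $z=-e^{2\pi ix}$ and
$$
w(x)\ :=\ \Big(q^{-q}\prod_{0\leq a<b<q}|z^a-z^b|^2\Big)^j.
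$$
The product is $|\det(z^{ab})_{0\leq a,b<q}|^2$, which is at most $q^q$ by Hadamard's inequality. The degree and the extreme coefficients can be read off from $|z^a-z^b|^2=2-z^{b-a}-z^{a-b}$. If $\|x-1/2\|\leq1/(20q)$, then each $|z^a-z^b|$ is at most $2\pi/20<1/e$, so $w(x)\leq e^{-jq(q-1)}$.
\hfill$\blacksquare$
\bigskip

Next we build the set of large frequencies. Let $1\leq m<N$ and $H\geq1$ be integers, and assume that
\begin{equation}\label{Mbig}
M\ :=\ \lfloor p^{1/(N+1)}\rfloor\ \geq\ 2N^3H.
\end{equation}
Define
$$
s_i:=\lfloor p/M^i\rfloor\ \ (0\leq i<N),\qquad s_N:=1,\qquad L_i:=M\ \ (1\leq i<N),\qquad L_N:=s_{N-1}.
$$
Then $M^2\leq L_N\leq3M^2$, and there are integers $0\leq d_i<M$ with
\begin{equation}\label{relation}
L_is_i\ =\ s_{i-1}-d_is_N\qquad(1\leq i\leq N).
\end{equation}
Note that $s_0$ is zero in $\F_p$. For an $m$-element set $I\subseteq\{1,\dots,N\}$, put $\nu(I):=\sum_{i\in I}(N-i)\leq N^2/2$ and
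$$
b_i(I)\ :=\ \begin{cases}L_i&\mbox{if }i\in I,\\ H&\mbox{if }i\notin I,\ i<N,\\ NM(2+\nu(I))&\mbox{if }i=N\notin I.\end{cases}
$$
A {\it representation} of $a\in\F_p$ is a pair $(I,n)$ with $|I|=m$, $n\in\Z^N$,
$$
a\ \equiv\ n_1s_1+\cdots+n_Ns_N\pmod p,\qquad |n_i|\ \leq\ b_i(I)\ \mbox{ for all }i.
$$
Let $A$ be the set of residues that have a representation.

\begin{lemma}[Carrying Lemma]\label{carry}
With this notation the following hold.
\begin{enumerate}
\item[(a)] The sums $\sum_{i=1}^Nv_is_i$, with integers $|v_i|\leq H$, are distinct modulo $p$.
\item[(b)] $|A|\leq(24H)^NM^{m+1}$.
\item[(c)] Every $a\in A$ has a representation $(I,n)$ with $|n_i|\leq L_i-H$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of the lemma.} Since $s_{i-1}\geq Ms_i$ and $2H<M-1$, we have $2H\sum_{l>i}s_l<s_i$ for $0\leq i<N$. So a non-trivial combination of $s_1,\dots,s_N$ with coefficients of size at most $2H$ is a non-zero integer of size less than $p$. This is (a).

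If $N\notin I$ then $b_N(I)\leq N^3M$. Hence each $I$ accounts for at most $N^3(3H)^NM^{m+1}$ representations, and (b) follows from $N^3\binom Nm\leq8^N$.

For (c), choose a representation of $a$ that minimizes $\sum_i|n_i|/L_i$. Put $H_i:=H$ for $i<N$ and $H_N:=NM$, and let
$$
J\ :=\ \{i\in I\ :\ |n_i|>L_i-H_i\}.
$$
It suffices to show that $J$ is empty, so suppose it is not. For all $i\in J$ simultaneously, with $\epsilon_i$ the sign of $n_i$, subtract $\epsilon_iL_i$ from $n_i$, add $\epsilon_i$ to $n_{i-1}$ if $i\geq2$, and subtract $\epsilon_id_i$ from $n_N$. By (\ref{relation}), the new vector $n'$ gives the same residue. Moreover
$$
\sum_i\frac{|n_i|}{L_i}-\sum_i\frac{|n_i'|}{L_i}\ \geq\ \sum_{i\in J}\Big(1-\frac{2H_i}{L_i}-\frac2M\Big)\ >\ 0.
$$
We obtain a contradiction by finding $I'$ such that $(I',n')$ is a representation. Let
$$
I_0\ :=\ (I\setminus J)\ \cup\ \{i-1\ :\ i\in J,\ i\geq2\},
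$$
so that $|I_0|\leq m$.

Consider first an index $i<N$. If $i\in I\setminus J$, then $|n_i'|\leq M-H+1\leq M$. For any other $i\in I_0$ we have $|n_i'|\leq H+1\leq M$. If $i\notin I_0$, then nothing was carried into position $i$, and $|n_i'|\leq H$.

The corrections $\epsilon_id_i$ change the last coordinate by at most $NM$ in total. If $N\in I_0$, then $N\in I\setminus J$, and so $|n_N'|\leq L_N$. If $N\notin I_0$, then either $N\in J$ or $N\notin I$, and in both cases
$$
|n_N'|\ \leq\ NM(3+\nu(I))\ \leq\ 2N^3M\ \leq\ L_N.
$$

Now if $|I_0|=m$, then $\nu(I_0)=\nu(I)+|J|\geq\nu(I)+1$, and $I'=I_0$ works. If $|I_0|<m$, then any $m$-element set $I'\supseteq I_0\cup\{N\}$ works.
\hfill$\blacksquare$
\bigskip

The following lemma contains all our examples.

\begin{lemma}\label{example}
Fix $C\geq1$ and an integer $t\geq2$, on which implied constants may depend. Let $p$ be sufficiently large, let $1\leq m<N\leq\sqrt{\log p}$, and let $M=\lfloor p^{1/(N+1)}\rfloor$. Then there are a function $f:\F_p\to[0,1]$ with support $S$, a non-empty set $A\subseteq\F_p$, and numbers $\alpha,\delta\in(0,1/2)$, such that:
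\begin{enumerate}
\item[(a)] $|A|\leq(\log p)^{4N}M^{m+1}$, while $|\hat f|\geq\alpha p$ on $A$ and $|\hat f|\leq\alpha^{C+1}p$ off $A$;
\item[(b)] $\EE(f)\geq\delta$, $\log(1/\delta)=O(N\log N)$, and
$$
\max\big(4(m+1)\log M,\ N^2\log^2N\big)\ \leq\ \log(1/\alpha)\ \leq\ 4(m+1)\log M+O(N^2\log^2N);
$$
\item[(c)] if $tm>(t-2)N$, then $|tS|\leq(1-\delta)p$;
\item[(d)] if $tm>(t-1)N$, then $|tS|\leq p/C$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of the lemma.} We first fix the parameters. Let $q$ be the least integer with $q\geq\max(t,40)$ and $q\geq8(C+1)N\log q$. Thus $N\log N\leq q=O(N\log N)$. Put
$$
j:=\Big\lceil\frac{(m+1)\log M}{qN\log q}\Big\rceil,\qquad \rho:=\frac1{20tq},\qquad H:=400t^2q^4j,\qquad D:=\frac{j(q^3-q)}6,
$$
$$
\alpha:=q^{-4qjN},\qquad \delta:=\rho^N/4,\qquad \sigma:=\rho^Nq^{-qjN},\qquad \tau:=e^{-jq^2/2}.
$$
The estimates for $\alpha$ and $\delta$ in (b) are immediate, and $\tau\leq\alpha^{C+1}$ by the choice of $q$. For large $p$ we have $j\leq\log p$ and $24H\leq(\log p)^4$, so (\ref{Mbig}) holds.

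Let $A$ be the set of Lemma \ref{carry}, and let $k:=|A|$. It has the size claimed in (a). We have $20tq\leq q^3$, $24H\leq q^{10j}$ and $M^{m+1}\leq q^{qjN}$, whence
\begin{equation}\label{alpha}
64k^2/\sigma\ \leq\ q^{25jN}q^{3qjN}\ \leq\ 1/\alpha.
\end{equation}
In particular $\tau\leq\alpha\leq\rho^N/64$.

Take $\phi$ and $w$ from Lemma \ref{polys}. The degree of $w$ is $D\leq H/2$. Since $\rho^2H=jq^2$,
\begin{equation}\label{small}
\phi(x)\leq\tau\ \mbox{ if }\|x\|\geq\rho,\qquad w(x)\leq\tau\ \mbox{ if }\|x-1/2\|\leq t\rho.
\end{equation}
For $x\in\F_p$ write $x_i:=s_ix/p\in\R/\Z$. Our function will be supported on
$$
\Omega\ :=\ \{x\ :\ \|x_i\|\leq\rho\mbox{ for at least $m$ indices }i,\mbox{ and }\|x_i-1/2\|>t\rho\mbox{ for all }i\}.
$$
Define
$$
g_0(x):=\prod_{i=1}^N\phi(x_i),\qquad g_I(x):=\prod_{i\in I}\phi(x_i)\prod_{i\notin I}w(x_i)\quad(|I|=m).
$$
These functions take values in $[0,1]$, and by (\ref{small}) they are at most $\tau$ off $\Omega$. The transform $\hat g_0$ is supported in $A$, and $\hat g_I$ is supported on the sums $\sum v_is_i$ with $|v_i|\leq H$ for $i\in I$ and $|v_i|\leq D$ for $i\notin I$. By Lemma \ref{carry}(a), $\EE(g_0)=\rho^N$ and, for every choice of signs,
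\begin{equation}\label{corner}
\Big|\hat g_I\Big(\sum_{i\notin I}\pm Ds_i\Big)\Big|\ =\ p\rho^mq^{-qj(N-m)}\ \geq\ p\sigma.
\end{equation}

We claim that for each $a\in A$ there is $U_a:\F_p\to[0,1]$ which is at most $\tau$ off $\Omega$, whose transform is supported in $A$, and for which
$$
|\hat U_a(a)|\ \geq\ p\sigma/4.
$$
Take a representation $(I,n)$ of $a$ as in Lemma \ref{carry}(c). For $i\in I$ let $y_i:=n_i$. For $i\notin I$ let $y_i:=n_i-D$ if $n_i\geq0$, and $y_i:=n_i+D$ otherwise. As $b_i(I)\geq2D$, we have
$$
|y_i|\leq b_i(I)-H\ \ (i\in I),\qquad |y_i|\leq b_i(I)-D\ \ (i\notin I).
$$
Put $y:=\sum y_is_i$. Then $a-y$ is one of the points in (\ref{corner}), and the support of $\hat g_I$ stays inside $A$ when translated by $0$ or $\pm y$. So the three functions
$$
V_l(x)\ :=\ \tfrac12g_I(x)\big(1+\cos2\pi(yx/p+l/3)\big),\qquad l=0,1,2,
$$
have the first properties required of $U_a$. Since
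$$
\tfrac13\sum_{l=0}^2e^{2\pi il/3}\,\hat V_l(a)\ =\ \tfrac14\hat g_I(a-y),
$$
one of them has the last property too, and the claim is proved.

Now let $X_a$, $a\in A$, be independent and uniform on $[0,1]$, and set
$$
F\ :=\ \frac{g_0}2+\frac1{2k}\sum_{a\in A}X_aU_a.
$$
Then $0\leq F\leq1$, $F\leq\tau$ off $\Omega$, $\EE(F)\geq\rho^N/2$, and $\hat F$ vanishes off $A$. Given all the variables except $X_a$, the number $\hat F(a)$ is uniform on a segment of length at least $p\sigma/(8k)$. Hence $|\hat F(a)|<p\sigma/(32k^2)$ with probability at most $1/(2k)$. By the union bound and (\ref{alpha}), we may fix the $X_a$ so that $|\hat F|\geq2\alpha p$ throughout $A$. Let
$$
f\ :=\ F\cdot1_\Omega.
$$
As $|\hat f-\hat F|\leq\tau p$ everywhere, (a) and (b) hold.

It remains to examine $tS\subseteq t\Omega$. Let
$$
T\ :=\ \{x\ :\ \|x_i-1/2\|\leq\rho\mbox{ for all }i\}.
$$
The function $\prod_i\phi(x_i-1/2)$ has mean $\rho^N$ by Lemma \ref{carry}(a), is at most $1$, and is at most $\tau$ off $T$. Therefore $|T|\geq\delta p$.

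Suppose that $tm>(t-2)N$, and that $x\in T$ is a sum of $t$ elements of $\Omega$. By the pigeonhole principle there is an $i$ for which at least $t-1$ of the summands $z$ have $\|z_i\|\leq\rho$. The remaining summand then has $\|z_i-1/2\|\leq t\rho$, which the definition of $\Omega$ forbids. So $tS$ avoids $T$, which proves (c).

If $tm>(t-1)N$, then for some $i$ all $t$ summands have $\|z_i\|\leq\rho$. So every $x\in tS$ has $\|x_i\|\leq t\rho$ for some $i$, and
$$
|tS|\ \leq\ N(2t\rho p+1)\ \leq\ p/C.
$$
\hfill$\blacksquare$
\bigskip

We turn to the tools for Theorem \ref{thm2}. For $v\in\Z^N$ and $r\in\F_p^N$, write $v\cdot r:=\sum v_ir_i\in\F_p$. The Euclidean norm and inner product on $\R^N$ are $|v|$ and $\langle\ ,\ \rangle$. A lattice $\Lambda$ of rank $d$ has covolume $\det\Lambda$ in its span, and $\det\Lambda\geq1$ when $\Lambda\subseteq\Z^N$. We use Minkowski's second theorem \cite{cassels} in the form
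$$
\det\Lambda\ \leq\ \ell_1\cdots\ell_d\ \leq\ d^{d/2}\det\Lambda,
$$
where $\ell_1\leq\cdots\leq\ell_d$ are the successive minima of $\Lambda$.

\begin{lemma}[Extreme Points Lemma]\label{extreme}
Let $0<\eta<1$, $N\geq1$, $R\geq1$ and $p\geq5$. Put $E:=N\log(3NR)$, and assume that
\begin{equation}\label{Esmall}
24E\log(2\log p)\ \leq\ \eta\log p.
\end{equation}
Let $r\in\F_p^N$, and let $A\subseteq\F_p$ satisfy $1\leq|A|\leq p^{1-\eta}$. Then there are $x_1,\dots,x_m\in A$, with $1\leq m\leq3\eta^{-1}\log N+2$, such that for every $v\in\Z^N$ with $|v|\leq R$,
$$
x_j+v\cdot r\in A\ \mbox{ and }\ x_j-v\cdot r\in A\ \mbox{ for all }j\quad\Longrightarrow\quad v\cdot r=0.
$$
\end{lemma}

\noindent{\bf Proof of the lemma.} Call $v\in\Z^N$ {\it short} if $|v|\leq R$. We consider only subspaces $W\subseteq\R^N$ spanned by short vectors. For these, $1\leq\det(W\cap\Z^N)\leq R^N$. Call $W$ {\it live} if $v\cdot r\neq0$ for some $v\in W\cap\Z^N$. In that case
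$$
\Lambda_W\ :=\ \{v\in W\cap\Z^N\ :\ v\cdot r=0\}
$$
has index $p$ in $W\cap\Z^N$. Let $\ell_1\leq\cdots\leq\ell_d$ be its successive minima, and define
$$
u_i\ :=\ 1+\log\ell_i\ \geq\ 1,\qquad \Psi(W)\ :=\ \sum_{i=1}^du_i\log u_i.
$$
Minkowski's theorem gives
\begin{equation}\label{total}
\log p\ \leq\ \sum_iu_i\ \leq\ \log p+E.
\end{equation}
With $s=\sum u_i$ we have $s\log(s/N)\leq\Psi(W)\leq s\log s$. So (\ref{Esmall}) and (\ref{total}) show that every live $W$ satisfies
\begin{equation}\label{range}
-\log N\ \leq\ \frac{\Psi(W)}{\log p}-\log\log p\ \leq\ \frac\eta{12}.
\end{equation}

We claim that for every live $W$ there is $x\in A$ such that the subspace
$$
W'\ :=\ {\rm span}\{v\in W\ :\ v\mbox{ is short and }x\pm v\cdot r\in A\mbox{ for both signs}\}
$$
either is not live or satisfies
\begin{equation}\label{gain}
\Psi(W')\ \geq\ \Psi(W)+\tfrac\eta3\log p.
\end{equation}
The lemma follows from this claim. Indeed, if $\R^N$ is not live there is nothing to prove. Otherwise start with $W=\R^N$ and apply the claim repeatedly, obtaining points $x_1,x_2,\dots$. By (\ref{range}) we reach a subspace that is not live within $3\eta^{-1}\log N+2$ steps. A short $v$ with $x_j\pm v\cdot r\in A$ for all $j$ lies in each subspace of the sequence, so $v\cdot r=0$.

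To prove the claim, take any $y\in\F_p$, and choose $\xi\in W\cap\Z^N$ of least norm such that $x:=y+\xi\cdot r$ lies in $A$. If $v\in W\cap\Z^N$ and $x\pm v\cdot r\in A$, then $|\xi\pm v|\geq|\xi|$, that is,
\begin{equation}\label{tangent}
|\langle\xi,v\rangle|\ \leq\ |v|^2/2.
\end{equation}
The pair $(x,\xi)$ determines $y$. So some $x\in A$ occurs together with at least $p/|A|\geq p^\eta$ different vectors $\xi$. This is the $x$ we use, and we may assume that the resulting $W'$ is live.

Let $z_1,\dots,z_d\in\Lambda_W$ be linearly independent with $|z_i|=\ell_i$. Let $Z_i$ be the span of $z_1,\dots,z_i$, with $Z_0=\{0\}$, and put
$$
J\ :=\ \{i\ :\ z_i\notin W'+Z_{i-1}\}.
$$
Choose a basis of $W'$ consisting of short vectors $v$ with $x\pm v\cdot r\in A$. Together with the $z_i$, $i\in J$, it spans $W$. So $\xi$ is determined by its inner products with these vectors. The inner products are integers, and all of them obey (\ref{tangent}), because $z_i\cdot r=0$. Hence
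$$
p^\eta\ \leq\ (R^2+1)^N\prod_{i\in J}(\ell_i^2+1),
$$
and consequently
\begin{equation}\label{Jmass}
\sum_{i\in J}u_i\ \geq\ \tfrac\eta2\log p-E.
\end{equation}

Next we compare the successive minima $\ell_1'\leq\ell_2'\leq\cdots$ of $\Lambda_{W'}$ with those of $\Lambda_W$. Let $\Gamma_i:=\Z z_1+\cdots+\Z z_i$. Then $\Gamma_i\cap W'$ is a sublattice of $\Lambda_{W'}$ of rank
$$
h(i)\ :=\ \dim(Z_i\cap W')\ =\ |\{1,\dots,i\}\setminus J|.
$$
Let $P$ be the orthogonal projection with kernel $W'$. It factors through the orthogonal projection with kernel $Z_i\cap W'$, and it does not increase volumes. Therefore
$$
\det\Gamma_i\ \geq\ \det(\Gamma_i\cap W')\det(P\Gamma_i),\qquad
\det(P\Gamma_i)\ =\ \frac{\det(\Gamma_i+(W'\cap\Z^N))}{\det(W'\cap\Z^N)}\ \geq\ R^{-N}.
$$
Applying Minkowski's theorem to $\Gamma_i\cap W'$, we find that
\begin{equation}\label{minima}
\ell_1'\cdots\ell_{h(i)}'\ \leq\ N^{N/2}R^N\ell_1\cdots\ell_i.
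\end{equation}

Define $w_i:=1+\log\ell'_{h(i)}$ for $i\notin J$, and $w_i:=0$ for $i\in J$. Then $\Psi(W')=\sum_{i\notin J}w_i\log w_i$. The partial sums $\Delta_i:=\sum_{l\leq i}(w_l-u_l)$ satisfy $\Delta_i\leq E$ by (\ref{minima}), and $\Delta_d\geq-E$ by (\ref{total}) for $W$ and $W'$. Since $1\leq u_1\leq\cdots\leq u_d\leq2\log p$, summation by parts gives
$$
\sum_i(w_i-u_i)\log u_i\ =\ \Delta_d\log u_d-\sum_{i<d}\Delta_i\log\frac{u_{i+1}}{u_i}\ \geq\ -2E\log(2\log p).
$$
Also, the inequality $w\log(w/u)\geq w-u$ and (\ref{Jmass}) give
$$
\sum_{i\notin J}w_i\log\frac{w_i}{u_i}\ \geq\ \Delta_d+\sum_{i\in J}u_i\ \geq\ \tfrac\eta2\log p-2E.
$$
The left-hand sides of the last two displays add up to $\Psi(W')-\Psi(W)$. So (\ref{gain}) follows from (\ref{Esmall}).
\hfill$\blacksquare$
\bigskip

Finally we quote the Bogolyubov--Ruzsa lemma of Sanders \cite{sanders}. The form below, with Bohr sets, follows from the almost-periodicity theorem of Schoen and Sisask \cite[Section 5]{ss}. Hosseini, Kelley and Lovett \cite{hkl} have recently lowered the exponent $4$, which for us would only widen the range of $\theta$ and change $C_1$.

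\begin{lemma}[Sanders]\label{bog}
There is an absolute constant $C_0$ such that, if $X\subseteq\F_p$ and $|X|\geq\delta p>0$, then $X+X-X-X$ contains a set
$$
B\ =\ \{n\in\F_p\ :\ \|r_in/p\|\leq\rho\mbox{ for }i=1,\dots,N\},
$$
where $r\in\F_p^N$, $1\leq N\leq C_0\log^4(2/\delta)$ and $(\delta/2)^{C_0}\leq\rho\leq1/2$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}}

Apply Lemma \ref{example} with $t=2$ and $m=1$, and with $C+1$ in place of $C$. The condition in part (c) of that lemma holds for every $N$.

For the first assertion, take a fixed $N\geq32(C+2)$ with $2/(N+1)<\eps$. For large $p$ we then have $|A|\leq p^\eps$, and $\delta$ is bounded below by a positive constant.

For the second assertion, take
$$
N\ :=\ \lfloor c_1\sqrt{\log p}/\log\log p\rfloor,
$$
where $c_1>0$ is small in terms of $C$. Then $N^2\log^2N\sim(c_1^2/4)\log p$ and $\log M=o(\log p)$, while
$$
\log|A|\ =\ O(\sqrt{\log p}\,\log\log p),\qquad \delta\ \geq\ 2\exp(-\sqrt{\log p}).
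$$

In both cases, part (b) of the lemma provides a constant $c_2>0$ such that, for large $p$,
$$
\alpha\ \leq\ p^{-c_2},\qquad \alpha^{C+2}\ \geq\ p^{-1/3}.
$$

It remains to replace $f$ by a set. Put each $n$ into $S$ independently with probability $f(n)$. By Hoeffding's inequality, the real part of $\hat S(a)-\hat f(a)$ exceeds $\sqrt{p\log p}$ in modulus with probability at most $2p^{-2}$, and the same holds for the imaginary part. So there is a subset $S$ of the support of $f$ with
$$
|\hat S(a)-\hat f(a)|\ \leq\ 2\sqrt{p\log p}\ \leq\ \alpha^{C+2}p\qquad\mbox{for all }a.
$$
In particular $|S|\geq\delta p/2$, and $|S+S|\leq(1-\delta)p$.

Furthermore $|\hat S|\geq\alpha p/2$ on $A$, and $|\hat S|\leq2\alpha^{C+2}p<\alpha p/2$ off $A$. With $k:=|A|$, the $k$ largest coefficients of $S$ are thus those on $A$, and
$$
|\lambda_{k+1}|\ \leq\ 2\alpha^{C+2}p\ \leq\ 2^{C+2}\alpha\,(|\lambda_k|/p)^C|\lambda_k|.
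$$
This gives (\ref{gap}) for any $c<c_2$ and large $p$. Taking $c$ small enough completes the proof.

\section{Proof of Theorem \ref{thm2}}

Let $A:=\{a_1,\dots,a_k\}$. Since $|\lambda_k|\leq\theta p$, condition (\ref{cs2}) gives $\gamma<1$. As $|\hat f|$ is even, it follows that $A=-A$.

We first spend four summands on a Bohr set. We have $|S|\geq\theta p$, so for some $z$ the set $X:=S\cap(z-S)$ has at least $\theta^2p$ elements. Since $-X=X-z$, Lemma \ref{bog} with $\delta=\theta^2$ gives $r$, $N$, $\rho$ and $B$ such that
\begin{equation}\label{fourS}
4S\ \supseteq\ 2z+B.
\end{equation}

Put $H:=\lceil\rho^{-2}(\log p)^4\rceil$ and $R:=H\sqrt N$. The lower bound on $\theta$ gives $N=O((\log p)^{2/3})$ and $\log R=O((\log p)^{1/6})$, so (\ref{Esmall}) holds for large $p$. Take $x_1,\dots,x_m\in A$ from Lemma \ref{extreme}. By repeating points we may suppose that
$$
m\ =\ \lfloor3\eta^{-1}\log N\rfloor+2.
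$$
If $C_1$ is large enough, then $t\geq4m\geq2m+4$. We will show that $2mS$ meets every translate of $B$. Since $B=-B$, this and (\ref{fourS}) give $(2m+4)S=\F_p$, and hence $tS=\F_p$.

Let $y_1,\dots,y_{2m}\in A$ be the points $\pm x_1,\dots,\pm x_m$, and define
$$
g_j(n)\ :=\ e^{2\pi iy_jn/p}f(n),\qquad h\ :=\ g_1*\cdots*g_{2m}.
$$
Then $h$ is supported in $2mS$, $\sum_n|h(n)|\leq p^{2m}$, and
$$
\hat h(a)\ =\ \prod_{j=1}^{2m}\hat f(a+y_j).
$$
In particular $|\hat h(0)|\geq|\lambda_k|^{2m}$.

Let $G:=\{v\cdot r:v\in\Z^N,\ |v|\leq R\}$. If $a\in G$ is non-zero, then by Lemma \ref{extreme} and the symmetry of $A$, some $a+y_j$ lies outside $A$. We bound that factor of $\hat h(a)$ by $\gamma|\lambda_k|$, and $2m-3$ further factors by $\theta p$. To the last two factors we apply the Cauchy--Schwarz inequality and $\sum_a|\hat f(a)|^2\leq\theta p^2$. Summing over $j$, we get
$$
\sum_{a\in G\setminus\{0\}}|\hat h(a)|\ \leq\ 2m\gamma|\lambda_k|\theta^{2m-2}p^{2m-1}.
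$$
Because $|\lambda_k|\leq\theta p$ and $t\geq2m$, condition (\ref{cs2}) implies $\gamma<t^{-1}\theta^{2-2m}(|\lambda_k|/p)^{2m-1}$. So
\begin{equation}\label{error}
\sum_{a\in G\setminus\{0\}}|\hat h(a)|\ \leq\ \frac{2m}t|\lambda_k|^{2m}\ \leq\ \frac12|\lambda_k|^{2m}.
\end{equation}

We now test $h$ against translates of
$$
\Phi(n)\ :=\ \prod_{i=1}^N\cos^{2H}(\pi r_in/p).
$$
The transform of $\Phi$ is supported in $G$. As $\Phi\geq0$ and $\Phi(0)=1$, we have $|\hat\Phi(a)|\leq\hat\Phi(0)$ and $\hat\Phi(0)\geq1$. For any $n_0\in\F_p$, Parseval's identity and (\ref{error}) therefore give
$$
\Big|\sum_nh(n)\Phi(n-n_0)\Big|\ \geq\ \frac{\hat\Phi(0)}p\Big(|\hat h(0)|-\sum_{a\in G\setminus\{0\}}|\hat h(a)|\Big)\ \geq\ \frac{p^{-2m\log p}}{2p}.
$$
Off $B$ we have $\Phi\leq e^{-\pi^2\rho^2H}\leq e^{-(\log p)^4}$. So the terms with $n\notin n_0+B$ contribute at most $p^{2m}e^{-(\log p)^4}$. Since $m=O(\eta^{-1}\log\log p)$, this is smaller than the lower bound just obtained once $p$ is large. Hence $h(n)\neq0$ for some $n\in n_0+B$, and this $n$ lies in $2mS$, as required.

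\section{Proof of Theorem \ref{thm3}}

Fix an integer $N>\max(t,4/\eps)$. For the first assertion take $m:=\lfloor(1-2/t)N\rfloor+1$, and for the second take $m:=\lfloor(1-1/t)N\rfloor+1$. In both cases $1\leq m<N$. Apply Lemma \ref{example} with $\max(C+1,1/\eps)$ in place of $C$, and let $k:=|A|$. Then
$$
k\ \leq\ (\log p)^{4N}p^{(m+1)/(N+1)},
$$
which for large $p$ is at most $p^{1-2/t+\eps}$ in the first case and $p^{1-1/t+\eps}$ in the second.

The number $\delta$ is bounded below by a positive constant, and $p^{-5}\leq\alpha\leq M^{-8}$ for large $p$. Hence $|\lambda_k|\geq\alpha p\geq p^{-4}$, and
$$
|\lambda_{k+1}|\ \leq\ \alpha^{C+2}p\ \leq\ M^{-8}(|\lambda_k|/p)^C|\lambda_k|.
$$
This is (\ref{gap}) for any $c\leq1/(N+1)$. Parts (c) and (d) of Lemma \ref{example} give the two bounds for $|tS|$, and the theorem follows on taking $c$ small enough.

\end{document}
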